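\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Log-canonical divisors via auxiliary poles]{Log-canonical divisors and the weighted fundamental class via auxiliary poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\oM}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pr}{\mathrm{pr}}
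\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Gu\'er\'e's theorems on $k$-log-canonical divisors. Their moduli spaces are proper Deligne--Mumford stacks with perfect obstruction theories, and for strictly meromorphic abelian differentials the virtual class of the principal rubber part pushes forward to the weighted fundamental class of twisted canonical divisors. We cut these spaces out of toroidal stacks by $g$ equations, namely the residues of a differential at $g$ auxiliary poles. The multiplicities then follow from the residue theorem on nearby smooth curves.
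\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $k\geq 0$ and let $\m=(m_1,\dotsc,m_n)$ be integers with sum $k(2g-2)$. The smooth curves that carry a $k$-differential with divisor $\sum m_ip_i$ form a closed substack $\cH^k_g(\m)\subset\cM_{g,n}$. For $k=0$ it is the locus underlying the double ramification cycle. Farkas and Pandharipande \cite{FP} extended it to the closed set $\widetilde{\cH}^k_g(\m)\subset\Mbar$ of twisted canonical divisors.

We say that we are in the \emph{strictly meromorphic case} if $k=1$ and some $m_i$ is negative. For this case, Janda, Pandharipande, Pixton and Zvonkine \cite[Appendix A.4]{FP} defined the weighted fundamental class
\begin{equation}\label{H}
H_g(\m)=\sum_{\Gamma}\sum_I\frac{\prod_e I(e)}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big[\prod_v\overline{\cH}^1_{g_v}(\m_v)\Big].
\end{equation}
Here $\xi_\Gamma$ is the gluing map and $\Gamma$ runs over \emph{simple star graphs}. Such a stable graph has a central vertex $v_0$ carrying all legs with $m_i<0$, it has outlying vertices $v_1,\dotsc,v_r$ with $r\geq0$, and each edge joins $v_0$ to an outlying vertex. The $I(e)$ are positive integers. The vector $\m_v$, which must have sum $2g_v-2$, has the entry $m_i$ at a leg, $-I(e)-1$ at the central end of $e$, and $I(e)-1$ at its outlying end.

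Gu\'er\'e \cite{Gue} interpreted \eqref{H} as a virtual class. He considered the stack $\cD$ of minimal and stable log-sections of $\PP(\cO\oplus\omega^k)$, where $\omega$ is the log-canonical bundle, with signed contact orders $c_i=m_i+k$. It has a closed rubber part $\cD^*$, which has an open and closed principal part $\cD^*_\pr$. The definitions are recalled in Section \ref{sec:moduli}. We prove his three theorems in the following form.

\begin{thm}[see Theorem \ref{thm:D}]\label{intro1}
The stack $\cD$ is proper and Deligne--Mumford, and it has a perfect obstruction theory relative to the stack of prestable log-curves.
\end{thm}

\begin{thm}[see Theorem \ref{thm:rubber}]\label{intro2}
The stacks $\cD^*$ and $\cD^*_\pr$ are proper and Deligne--Mumford, and they have perfect obstruction theories. Their components have at least the virtual dimension, which is $2g-3+n$ for $\cD^*_\pr$. The stabilization map $\st$ sends each of the two stacks onto $\widetilde{\cH}^k_g(\m)$.
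\end{thm}

Let $\cF\subset\cD^*_\pr$ be the fixed substack for the $\CC^*$-action that rescales the section. It has the same points as $\cD^*_\pr$. Let $L$ be the least common multiple of the $|c_i|$ with $c_i<0$, and $L=1$ if there are none.

\begin{thm}[see Theorem \ref{thm:main}]\label{intro3}
In the strictly meromorphic case, $\cD^*_\pr$ has pure dimension $2g-3+n$, and we have equalities of cycles
$$[\cD^*_\pr]^\vir=L\,[\cF]\qquad\text{and}\qquad \st_*[\cD^*_\pr]^\vir=H_g(\m).$$
\end{thm}

These statements differ from the printed ones in two respects. First, \cite{Gue} has $m_i=c_i-1$, which has the right sum only for $k=1$. Second, the rubber part is defined there by a condition on geometric points, which does not fix a scheme structure, and its virtual class is said to equal its fundamental class. We impose the condition scheme-theoretically, and the first equality of Theorem \ref{intro3} is the precise form of that assertion. Remark \ref{rem:sharp} shows that the factor $L$ cannot be dropped and that $L[\cF]$ cannot be replaced by $[\cD^*_\pr]$.

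The proof in \cite{Gue} uses the existence and properness of stacks of stable log-maps \cite{Che,AC,GS}, the log-cotangent complex, and the dimension theorems of \cite{FP}. It attributes the multiplicities to a root construction, by an argument in which $k$ plays no role. More is needed at this step: a root stack of a smooth stack along a normal crossing divisor is reduced, and the weights found in \cite{HS} for $k>1$ are different. Holmes \cite{Hol} and Marcus--Wise \cite{MW} later constructed a double ramification locus $\cR$ by extending the Abel--Jacobi map. Holmes and Schmitt \cite{HS} computed its multiplicities for all $k\geq1$. They determine the tangent spaces of $\cR$ at nodal curves, and then lift Artinian points one small extension at a time.

Our proof needs no stack of stable log-maps and no obstruction calculation at nodal curves. Near a point of $\cR$, we allow the differential to have $g$ further simple poles $\delta$. It then exists on every nearby curve, and its suitably scaled residues $f_\delta$ are equations for $\cR$. On the nearby \emph{smooth} curves, we apply the residue theorem to the subsurface that degenerates to an outlying component $C_j$. This gives
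$$\sum_{\delta\in C_j}f_\delta=s_j\,h_j,$$
where $s_j$ is a monomial in the smoothing parameters and $h_j$ is generically a unit. The multiplicity can be read from this identity. The same equations give the dimension statements, so we use only definitions from \cite{Gue} and \cite{FP}.

Much of the argument comes from earlier work. The fan of Section \ref{sec:AJ} is due to Holmes \cite{Hol}, and its functor of points to Marcus--Wise \cite{MW}. The description of log-maps to $\PP^1$ by trivializations, subdivisions and roots follows \cite{RSW,RW,BC}. The image of $\cR$ and the role of non-vanishing residue sums were identified in \cite{HS}. Smoothness of the strata is due to Polishchuk \cite{Pol} and to \cite{FP}, which also contains the dimension count leading to star graphs. Integrating over a subsurface is the usual proof that the global residue condition is necessary \cite{BCGGM}. Local equations of the same shape as ours appear in the work of M\"oller and Prado \cite{MP} on multi-scale differentials. Adding a non-special divisor to obtain equations is classical in Brill--Noether theory. Our contribution is to combine this last device with the residue theorem, and to reduce Gu\'er\'e's spaces to $\cR$ by a toric computation.

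\section{The moduli space}\label{sec:moduli}

We work over $\CC$, with rational Chow groups. Log-schemes are fine and saturated, with log-structure $M$ and characteristic sheaf $\oM$. An element of $\oM^\gp$ is \emph{comparable with $0$} if it or its negative lies in $\oM$. We write $\underline{\omega}$ for the dualizing sheaf and $\omega=\underline{\omega}(\sum p_i)$. We assume $2g-2+n>0$ and put $d=3g-3+n$.

We also assume $n\geq1$. If $n=0$, then $k=0$ and the sections are constant. So $\cD=\overline{\cM}_g\times\PP^1$ and $\cD^*=\overline{\cM}_g\times\{0,\infty\}$, and Theorems \ref{intro1} and \ref{intro2} are clear, with obstruction bundle the dual Hodge bundle.

\subsection{Log-curves and $k$-log-canonical divisors}

We recall the local structure of a log-curve $\pi\colon C\to S$, see \cite{Kat} and \cite[Section 7]{CCUW}. Over a geometric point $s$, each edge $e$ of the dual graph has a non-zero length $\ell_e\in\oM_{S,s}$. A section $\alpha$ of $\oM_C^\gp$ near $C_s$ amounts to values $\alpha(v)\in\oM_{S,s}^\gp$ at the vertices and slopes $I_h\in\ZZ$ on the half-edges, legs included, such that
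\begin{equation}\label{PL}
I_{h'}=-I_h,\qquad \alpha(v')=\alpha(v)+I_h\ell_e
\end{equation}
for each edge $e=(h,h')$ from $v$ to $v'$. Let $q_h$ be the special point of $h$, and $x$ a coordinate on its branch, with class $[x]\in\oM_C$. Near $q_h$ we have $\alpha=\alpha(v)+I_h[x]$.

The lifts of $\alpha$ to $M_C^\gp$ are the generators of a line bundle $\cO(-\alpha)$. Put
$$N_\alpha=\omega^k\otimes\cO(-\alpha).$$
On the normalization of a component $C_v$, this bundle is $\omega^k(-\sum_{h\to v}I_hq_h)$. We call $\alpha$ \emph{balanced} if its slope on the $i$-th leg is $c_i$ and $N_\alpha$ has multidegree zero, that is,
\begin{equation}\label{bal}
\sum_{h\to v}I_h=k(2g_v-2+n_v)\quad\text{for all }v.
\end{equation}

Give $P=\PP(\cO\oplus\omega^k)$ the log-structure coming from $C$ and from the sections $0$ and $\infty$. A \emph{$k$-log-canonical divisor} is a log-section $f$ of $P\to C$ with signed contact orders $c_i$. In terms of a local generator $\theta$ of $\omega^k$, it is an expression $w\theta$ with $w\in M_C^\gp$, where locally $w$ or $w^{-1}$ lies in $M_C$. Thus $f$ is the same as a pair $(\alpha,\eta)$, where $\alpha$ is balanced and comparable with $0$ at every point of $C$, and $\eta$ is a trivialization of $N_\alpha$. On $C_v$, the section is identically $0$ if $\alpha(v)>0$ and identically $\infty$ if $\alpha(v)<0$.

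\begin{dfn}[\cite{Gue}]\label{dfn}
The following conditions are imposed on every geometric fibre.
\begin{itemize}
\item The divisor is \emph{stable} if the underlying pointed curve with its section has finitely many automorphisms.
\item Take the group generated by symbols $\ell_e$ and $|\alpha(v)|$, subject to \eqref{PL} and to $|\alpha(v)|=0$ whenever $\alpha(v)=0$, and divide by torsion. Let $Q$ be the saturation of the submonoid generated by the symbols. The divisor is \emph{minimal} if $Q\to\oM_{S,s}$ is an isomorphism.
\item The divisor is \emph{rubber} if $\alpha(v)\neq0$ at every stable vertex, and \emph{principal} if $\alpha(v)>0$ at every stable vertex.
\end{itemize}
The stack $\cD$ parametrizes minimal stable divisors over schemes. The closed substack $\cD^*$ is defined by the vanishing of the images in $\cO_S$ of lifts of the $|\alpha(v)|$, for $v$ stable. Its principal locus is $\cD^*_\pr$.
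\end{dfn}

\subsection{Passing to the stable curve}

Let $\alpha$ be balanced on a stable log-curve. An edge is \emph{crossing} if the values at its ends are non-zero and of opposite signs. A leg $h$ at $v$ is crossing if $\alpha(v)$ and $I_h$ are non-zero and of opposite signs. Consider the following conditions on geometric fibres.
\begin{enumerate}
\item[(A)] Every $\alpha(v)$ is comparable with $0$.
\item[(B)] If a half-edge $h$ at $v$ belongs to a crossing edge or leg, then $\alpha(v)$ is divisible by $I_h$.
\end{enumerate}

\begin{lem}\label{lem:stab}
Over any log-scheme, stabilization identifies stable $k$-log-canonical divisors with triples $(C,\alpha,\eta)$, where $C$ is a stable log-curve, $\alpha$ is balanced and satisfies {\rm(A)} and {\rm(B)}, and $\eta$ trivializes $N_\alpha$.
\end{lem}

\begin{proof}
Let $f$ be a divisor on $C'$. On a rational component whose only special point is $z=\infty$, it is $0$, $\infty$, or a multiple of $dz^k$. It is then invariant under translations, so stability excludes such components. On a rational component with two special points, it is $0$, $\infty$, or $\lambda z^c(dz/z)^k$. Stability there means that $\alpha$ has value $0$ and non-zero slopes $\pm c$. Two such components cannot be adjacent. Moreover, $C'$ has no crossing edge or leg, since $\alpha$ is comparable with $0$ at the special points. So $f$ is stable exactly when $C'$ is obtained from its stabilization $C$ by inserting one line in each crossing edge and leg, at the place where $\alpha$ vanishes. In particular, $\alpha$ descends to $C$ and satisfies (A) and (B).

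In families, inserting a line at distance $[w]\in\oM_S$ from $v$ along $h$ is the log blow-up of $(x,w)$. Indeed, at a node $xy=ww'$ this blow-up has the charts $xx'=w$ and $x''y=w'$, with $x'x''=1$. At a marking, the second chart is smooth and is marked by $x''=0$. Starting from a versal deformation of $C$, with $w$ and $w'$ as parameters, we get a versal deformation of $C'$. Hence every family is locally of this form.

The blow-up is the subfunctor of $C$ on which $[x]-[w]$ is comparable with $0$. In our case $[w]=-\alpha(v)/I_h$, so that $\alpha=I_h([x]-[w])$. Therefore $C'$ is the subfunctor of $C$ on which $\alpha$ is comparable with $0$. Conversely, under (A) and (B), the same charts show that this subfunctor is a log-curve. Finally, $N_\alpha$ pulls back to the corresponding bundle on $C'$, and $\cO_{C'}$ pushes forward to $\cO_C$. So the trivializations on $C$ and on $C'$ are the same.
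\end{proof}

\section{Properties of the moduli space}

This section is devoted to the following statement.

\begin{thm}\label{thm:D}
The stack $\cD$ is proper and Deligne--Mumford. It has a perfect obstruction theory with complex $(R\pi_*\cO)^\vee$, relative to the stack of prestable log-curves.
\end{thm}

The log-tangent bundle of $P\to C$ is trivial, so this is the complex used in \cite{Gue}.

\subsection{The Abel--Jacobi map}\label{sec:AJ}

Let $\cB$ be the stack over log-schemes of stable log-curves with a balanced $\alpha$ that vanishes at the vertex carrying $p_1$. We describe it over a \emph{chart} centred at a curve with dual graph $\Gamma=(V,E)$. By this we mean an \'etale neighbourhood $U\to\Mbar$ with a smooth map $(t_e)\colon U\to\bA^E$ of smoothing parameters, such that the graph of each fibre arises from $\Gamma$ by contracting the edges with $t_e\neq0$.

A \emph{flow} on $\Gamma$ is a family of integers $I_h$, opposite on the two halves of each edge, equal to $c_i$ on the legs, and satisfying \eqref{bal}. Write $e(h)$ for the edge of $h$, and $I_e$ for the value on $e$ with respect to a fixed orientation. A flow defines a cone
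$$\sigma_I=\Big\{\ell\in\RR_{\geq0}^E\ \Big|\ \sum_{h\in\gamma}I_h\ell_{e(h)}=0\text{ for every oriented cycle }\gamma\Big\}.$$
The difference of two flows $I,I'$ is a sum of cycles. Hence
\begin{equation}\label{energy}
\sum_e\ell_e(I_e-I'_e)^2=0\quad\text{for }\ell\in\sigma_I\cap\sigma_{I'}.
\end{equation}
So the two cones meet in the common face on which $\ell_e=0$ whenever $I_e\neq I'_e$.

There are finitely many cones. Indeed, contract the edges whose length vanishes on $\sigma_I$. The induced flow has no directed cycle, so its values are bounded by $\sum|c_i|+k(2g-2+n)$, and it determines $\sigma_I$. Thus the $\sigma_I$ and their faces form a finite fan $\Sigma$, with toric variety $X_\Sigma\to\bA^E$.

\begin{pro}\label{pro:B}
Over $U$, the stack $\cB$ is represented by $U\times_{\bA^E}X_\Sigma$. Hence $\cB$ is a separated, normal, Cohen--Macaulay Deligne--Mumford stack of finite type, in which $\cM_{g,n}$ is open and dense.
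\end{pro}

\begin{proof}
Consider a log-map $S\to U$ and a geometric point $s$. Any flow on a contraction of $\Gamma$ extends to $\Gamma$. So $\alpha$ exists near $C_s$ exactly when the $\ell_e\in\oM_{S,s}$ satisfy the equations of some $\sigma_I$. Since $\oM_{S,s}$ is sharp and saturated, this says that $\sigma_I^\vee\cap\ZZ^E$ maps into $\oM_{S,s}$. That is the condition for $S\to\bA^E$ to lift to $X_\Sigma$ near $s$. The function $\alpha$ is unique, as we see from \eqref{energy} after applying a homomorphism $\oM_{S,s}\to\NN$ with trivial kernel. So the local solutions glue. The last assertion holds because $U\times_{\bA^E}X_\Sigma$ is smooth over $X_\Sigma$.
\end{proof}

Let $\cJ\to\Mbar$ be the Jacobian of line bundles of multidegree zero. It is smooth and separated of relative dimension $g$ \cite[9.4, Theorem 1]{BLR}. The bundle $N_\alpha$ defines a map $\cB\to\cJ$. We denote by $\cR\subset\cB$ the preimage of the zero section.

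\begin{pro}\label{pro:R}
The stack $\cR$ is proper.
\end{pro}

\begin{proof}
We show that $\cB\to\cJ$ is proper. It is separated and of finite type, and $\cB$ is integral. So it suffices to lift maps $T\to\cJ$, where $T$ is the spectrum of a discrete valuation ring whose generic point lifts to $\cM_{g,n}\subset\cB$ \cite[7.3.10]{EGA}.

Such a map is a stable curve over $T$ with a bundle $\omega^k(-\sum c_ip_i-W)$ of multidegree zero, where $W$ is a Cartier divisor supported on the special fibre. Let $\varpi$ be a uniformizer. Then $W$ has an equation $\varpi^a$ at a smooth point, and an equation $\varpi^ax^b$ at a node $xy=\varpi^l$. So $\sum c_ip_i+W$ is a balanced section of $\oM_C^\gp$, for the standard log-structure on $T$. Subtracting a constant gives the lift.
\end{proof}

\subsection{$\cD$ is a proper DM stack}\label{sec:A}

Let $\cA$ be the stack over log-schemes of triples $(C,\alpha,\epsilon)$, where $(C,\alpha)$ is as in Lemma \ref{lem:stab} and $\epsilon$ trivializes $p_1^*N_\alpha$. Let $a$ be the value of $\alpha$ at the vertex carrying $p_1$. Subtracting $a$ defines a map $\rho\colon\cA\to\cB$. Over $\cR$, the trivialization $\epsilon$ extends uniquely to $C$. By Lemma \ref{lem:stab}, stable divisors are therefore the log-points of $\cA\times_\cB\cR$.

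The map $\rho$ is locally toric. After trivializing $p_1^*N_{\alpha-a}$ locally on $\cB$, the pair $(a,\epsilon)$ is simply a section of $M_S^\gp$, and it remains to impose (A) and (B). Let $\Lambda=\ZZ^E\times\ZZ$, with coordinates $(\ell,a)$. For $\sigma\in\Sigma$, each $\alpha(v)$ is a linear function on $\sigma\times\RR$. Cutting along the hyperplanes $\alpha(v)=0$, one of which is $a=0$, gives a fan $\Sigma'$ with support $|\Sigma|\times\RR$.

For $\tau\in\Sigma'$, let $\Lambda_\tau\subset\Lambda\cap\RR\tau$ be the sublattice of finite index on which $\alpha(v)/I_h$ is an integer for all $h$ that are crossing in the interior of $\tau$. On a face $\tau'$, an edge or leg stops being crossing only if $\alpha$ vanishes at one of its vertices, and then its condition is automatic. Hence $\Lambda_{\tau'}=\Lambda_\tau\cap\RR\tau'$.

Such data define a separated toric Deligne--Mumford stack $\cY$ with coarse space $X_{\Sigma'}$ \cite[Section 4]{Tyo}. Its chart for $\tau$ is the toric variety of $\tau$ in a finite-index lattice $\Lambda'\subset\Lambda$ with $\Lambda'\cap\RR\tau=\Lambda_\tau$, divided by the finite kernel of the map of tori. Put $Q_\tau=\Hom(\tau\cap\Lambda_\tau,\NN)$. Since units have roots \'etale locally, a log-map $S\to\cY$ is a homomorphism $\Lambda^\vee\to M_S^\gp$ that induces, at each point $s$, a map $Q_\tau\to\oM_{S,s}$ for some $\tau$. Over $X_\Sigma$, factoring through a cone of $\Sigma'$ is condition (A), and extending to $\Lambda_\tau^\vee$ is condition (B). Thus, locally on $\cB$,
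$$\cA=\cB\times_{X_\Sigma}\cY.$$
So $\cA$ is Deligne--Mumford of dimension $d+1$. The map $\rho$ is proper, because $|\Sigma'|$ is the full preimage of $|\Sigma|$.

It remains to consider minimality. Take a point of $\cA\times_\cB\cR$ lying over the orbit $O_\tau$, in a chart centred at its curve. The edges of the curve $C'$ have lengths $\ell_e$, for $e$ not crossing, and $|\alpha(v)/I_h|$, for $h$ crossing. So $\tau\cap\Lambda_\tau=\Hom(Q,\NN)$, with $Q$ as in Definition \ref{dfn}. The monoid $Q$ is sharp, because its non-zero symbols are positive in the interior of $\tau$. Hence $Q=Q_\tau$, which is the characteristic monoid at the point. A divisor is therefore minimal exactly when its classifying map is strict, and
$$\cD=\cA\times_\cB\cR$$
as stacks over schemes. By Proposition \ref{pro:R}, this stack is proper and Deligne--Mumford.

\subsection{Perfect obstruction theory}\label{sec:pot}

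Let $\mathfrak{Pic}\to\Mbar$ be the stack of line bundles of multidegree zero. The trivial bundle defines a section $\Mbar\to\mathfrak{Pic}$. Its cotangent complex is $(R\pi_*\cO)^\vee$, which is perfect in degrees $[-1,0]$. Rigidifying along $p_1$, we factor this section as the zero section $0\colon\Mbar\to\cJ$ followed by a $\Gm$-torsor $\cJ\to\mathfrak{Pic}$.

Let $\cX\subset\cA$ be a closed substack invariant under rescaling $\epsilon$, and put $\mathfrak X=[\cX/\Gm]$. Then
$$\cX=\mathfrak X\times_{\mathfrak{Pic}}\cJ,\qquad \cX_0:=\cX\times_\cB\cR=\mathfrak X\times_{\mathfrak{Pic}}\Mbar .$$
As for any cartesian square, the map $(R\pi_*\cO)^\vee\to L_{\cX_0/\mathfrak X}$ is bijective on $h^0$ and surjective on $h^{-1}$. It is thus a relative perfect obstruction theory \cite[Section 7]{BF}. If $\cX$ has pure dimension, the virtual class is the Gysin pull-back
$$[\cX_0]^\vir=0^![\cX].$$
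Locally $\cX_0$ is cut out of $\cX$ by $g$ equations, so its components have at least the virtual dimension $\dim\cX-g$.

For $\cX=\cA$, the stack $\mathfrak X$ parametrizes the pairs $(C',\alpha)$. It is \'etale over the stack of prestable log-curves, because strict nilpotent thickenings do not change characteristic sheaves. This proves Theorem \ref{thm:D}. \qed

\medskip
We shall use two standard properties of $0^!$, see \cite[Theorem 6.2 and Proposition 7.1]{Ful} and \cite{Vis}. It commutes with proper push-forward. Moreover, it sends the fundamental class of a Cohen--Macaulay stack to that of the zero locus, provided the latter has codimension $g$.

\section{Relation to twisted canonical divisors}

\subsection{The rubber part}

Let $\cA^*\subset\cA$ be defined by the monomials with exponents $|\alpha(v)|$, and let $\cA^*_\pr$ be its part where all $\alpha(v)>0$. Their intersections with $\cD$ are $\cD^*$ and $\cD^*_\pr$. At a point of $\cA^*$, let $\nu$ be the number of connected components that remain when the crossing edges are removed from the stable graph.

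\begin{lem}\label{lem:rubber}
The number $\nu$ is locally constant on $\cA^*$, and $\cA^*$ is locally of pure dimension $d+1-\nu$. The map $\rho\colon\cA^*\to\cB$ has finite fibres. The substack $\cA^*_\pr$ is open and closed in $\cA^*$, its reduction is Cohen--Macaulay, and
$$[\cA^*_\pr]=L\,[(\cA^*_\pr)_\red],\qquad \rho_*[\cA^*_\pr]=[\cB].$$
\end{lem}

\begin{proof}
Take a point of $\cA^*$, a chart centred at its curve, and its cones $\tau\in\Sigma'$ and $\sigma\in\Sigma$. The cone $\tau$ is defined in $\RR\sigma\times\RR$ by the inequalities $\ell_e\geq0$ and $\pm\alpha(v)\geq0$, all of which are strict in its interior. So it spans $\RR\sigma\times\RR$, and $O_\tau\to O_\sigma$ is finite.

Near the point, $\cA^*$ is supported on the orbits of those faces of $\tau$ on which no $\alpha(v)$ is identically zero. Such a face is defined by the vanishing of some $\ell_e$, and none of these edges can be crossing. So $\nu$ and the signs are locally constant. Moreover, the face contains the face $\tau_0$ on which all non-crossing edges have length zero. On $\tau_0$, the function $\alpha$ is constant on each of the $\nu$ pieces. These constants are arbitrary apart from their signs, and they determine the remaining lengths. Hence $\dim\tau_0=\nu$, and the support of $\cA^*$ is the preimage of the closure of $O_{\tau_0}$. An orbit closure is toric, hence Cohen--Macaulay.

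In the principal case, $\tau_0$ is the ray $\ell=0$, $a\geq0$, and $\Lambda_{\tau_0}=L\ZZ$. So smooth curves are dense in $\cA^*_\pr$. Over them, $\cA^*_\pr$ is locally the product of $\cM_{g,n}$ with $[\Spec(\CC[z]/(z^L))/\mu_L]$. This has multiplicity $L$ and degree $1$.
\end{proof}

In the principal case, the ideal of the closure of $O_{\tau_0}$ is generated by the monomials of non-zero $\Gm$-weight. So the fixed substack of the introduction is $\cF=(\cA^*_\pr)_\red\times_\cB\cR$.

\subsection{Twisted canonical divisors}

Fix a chart $U$ with graph $\Gamma$, and let $U_\Gamma\subset U$ be the locus where all $t_e$ vanish. We call a flow $I$ a \emph{twist} if $\sigma_I$ meets $\RR_{>0}^E$. Equivalently, some real function on $V$ is constant along the edges with $I_h=0$ and strictly increasing along those with $I_h>0$. This restates the vanishing, sign and transitivity conditions of \cite[Section 0.3]{FP}, whose twist is our $-I$.

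Let $C_I$ be the normalization of $C$ at the nodes with $I_h\neq0$. Let $Z_I\subset U_\Gamma$ be the closed subscheme where $\omega^k(-\sum_hI_hq_h)$ is trivial on $C_I$. By definition \cite[Definition 20]{FP}, the set $\widetilde{\cH}^k_g(\m)$ meets $U_\Gamma$ in the union of the $Z_I$.

Proper faces of the cones $\sigma_I$ do not meet $\RR_{>0}^E$, and distinct twists have distinct cones by \eqref{energy}. So the preimage of $U_\Gamma$ in $\cB$ is, as a set, the disjoint union of the strata $U_\Gamma\times O_I$, where $I$ is a twist and $O_I$ is the orbit of $\sigma_I$. The monomials
$$\chi(\gamma)=\prod_{h\in\gamma}t_{e(h)}^{I_h}$$
are characters of the torus $O_I$. They define a homomorphism $\chi\colon O_I\to H^1(\Gamma,\Gm)$. Its kernel is finite, because their exponents span $\sigma_I^\perp$.

\begin{lem}\label{lem:glue}
The scheme $\cR\cap(U_\Gamma\times O_I)$ is a torsor over $Z_I$ under $\ker\chi$. Hence $\cR\to\Mbar$ is finite, with image $\widetilde{\cH}^k_g(\m)$.
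\end{lem}

\begin{proof}
Use a spanning tree to lift each $\alpha(v)$ to a Laurent monomial $w_v$ in the $t_e$. Then $w_v$ generates $\cO(-\alpha)$ along $C_v$, away from the special points. Consider a node $xy=t_e$, where $e=(h,h')$ goes from $v$ to $v'$. Both $w_vx^{I_h}$ and $w_{v'}y^{-I_h}$ are generators there. Their ratio is $\chi(\gamma)$, where $\gamma$ is the cycle that $e$ forms with the tree. So on $U_\Gamma\times O_I$, the bundle $N_\alpha$ is obtained from a bundle defined over $U_\Gamma$ by multiplying its gluing data by $\chi$. The pull-back of the latter bundle to $C_I$ is $\omega^k(-\sum_h I_hq_h)$.

The composite $\Gm^E\twoheadrightarrow O_I\to H^1(\Gamma,\Gm)$ sends $t$ to the class of the cochain $(t_e^{I_e})$. The image of $\chi$ thus consists of all changes of gluing at the nodes with $I_e\neq0$. This is the kernel of $\mathrm{Pic}(C)\to\mathrm{Pic}(C_I)$, which proves the first claim. The second follows, since $\cR$ is proper.
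\end{proof}

\begin{thm}\label{thm:rubber}
The stack $\cD^*$ is proper and Deligne--Mumford. It has a perfect obstruction theory relative to $[\cA^*/\Gm]$, of virtual dimension $2g-2+n-\nu$, and its components have at least this dimension. The same holds for $\cD^*_\pr$, with $\nu=1$. On both stacks, $\st$ has finite fibres and image $\widetilde{\cH}^k_g(\m)$. Moreover,
\begin{equation}\label{push}
\rho_*[\cD^*_\pr]^\vir=0^![\cB]\in A_{d-g}(\cR).
\end{equation}
\end{thm}

\begin{proof}
Both stacks are closed in $\cD$. Section \ref{sec:pot}, applied to $\cA^*$ and $\cA^*_\pr$, gives the obstruction theories, and Lemma \ref{lem:rubber} gives the dimensions and \eqref{push}. That lemma also shows that the proper map $\cA^*_\pr\to\cB$ is surjective. So $\cD^*$ and $\cD^*_\pr$ map onto $\cR$ with finite fibres, and we conclude by Lemma \ref{lem:glue}.
\end{proof}

\begin{rem}
We also recover the statement in \cite[Theorem 2.1]{Gue} that forgetting the log-structures is representable and finite. View this as a map from $\cD$ to the separated stack of stable maps into the fibres of $P\to\Mbar$. It is proper, because $\cD$ is.

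An automorphism that is trivial on the stable curve is a character of $\Lambda_\tau^\vee$ that is trivial on $\Lambda^\vee$. It is determined by its values on the $\alpha(v)/I_h$, and these are the factors by which it rescales the inserted lines. This gives representability. Next, the characters of a fibre of $O_\tau\to O_\sigma$ are rationally spanned by the $\alpha(v)$ that vanish on $\tau$. The corresponding monomials are the scales of $f$ on the components $C_v$. So $f$ determines the point of the fibre up to finitely many choices, and Lemma \ref{lem:glue} gives finiteness.
\end{rem}

\subsection{Auxiliary poles}

From now on $k=1$, and we work in analytic neighbourhoods on the charts. Let $b\in\cR$ be a point with curve $C$. Since $h^0(\underline{\omega}_C)=g$, we can choose a set $\Delta$ of $g$ smooth unmarked points with $H^0(\underline{\omega}_C(-\Delta))=0$. Then $h^1(\cO_C(\Delta))=0$ and $h^0(\cO_C(\Delta))=1$. Extend these points to sections near $b$.

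As $N_\alpha$ is trivial on $C$, the sheaf $\pi_*N_\alpha(\Delta)$ is invertible near $b$ and commutes with base change. Let $\eta$ be a generator. On $C$, it is a trivialization of $N_\alpha$. Its polar parts at the points $\delta\in\Delta$ are functions $f_\delta$ near $b$, each defined up to a unit.

\begin{lem}\label{lem:eq}
The $g$ functions $f_\delta$ generate the ideal of $\cR$ in $\cB$ near $b$.
\end{lem}

\begin{proof}
Over their zero scheme, $\eta$ is a section of $N_\alpha$ that vanishes nowhere near $C$, so $N_\alpha$ is trivial. Conversely, over $\cR$, a local trivialization of $N_\alpha$ generates $\pi_*N_\alpha(\Delta)$. So $\eta$ is a multiple of it and has no poles on $\Delta$.
\end{proof}

On smooth curves, $N_\alpha=\underline{\omega}(-\sum m_ip_i)$. There $\eta$ is a meromorphic differential, with order at least $m_i$ at $p_i$ and at most simple poles on $\Delta$. We give $\cH^1_g(\m)$ the scheme structure of $\cR\cap\cM_{g,n}$.

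\begin{lem}\label{lem:smooth}
Let $\m$ be any vector with sum $2g-2$.
\begin{enumerate}
\item[(i)] The stack $\cH^1_g(\m)$ is smooth. Its codimension in $\cM_{g,n}$ is $g$ if some $m_i$ is negative, and $g-1$ otherwise.
\item[(ii)] For any non-empty proper subset of the poles, the sum of the residues over this subset is non-zero on a dense open part of $\cH^1_g(\m)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a point of $\cH^1_g(\m)$ with differential $\eta_0$, and take $f_\delta=\Res_\delta\eta$. Let $\beta$ be a differential on $C$ with at most simple poles, located on $\Delta$ and at the poles of $\eta_0$. Its residues can be any numbers with sum zero.

On a small disc around each $p_i$ with $m_i\geq0$, write $\beta=dF$. The vector field $\zeta=F/\eta_0$ on the punctured disc satisfies $\mathrm{Lie}_\zeta\,\eta_0=\beta$. Reglue the discs by $1+\varepsilon\zeta$, where $\varepsilon^2=0$; this is a Schiffer variation. Then $\eta_0$ on the discs and $\eta_0+\varepsilon\beta$ outside glue to a section of $N_\alpha(\Delta)$, which must be $\eta$ up to a unit. So we have a tangent vector to $\cM_{g,n}$ along which any sum of residues of $\eta$ that vanishes at $C$ has as derivative the same sum for $\beta$.

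If $\eta_0$ has a pole, the residues of $\beta$ on $\Delta$ are arbitrary, so the $df_\delta$ are independent. Otherwise they span a space of dimension at least $g-1$, while $\sum f_\delta=0$ identically by the residue theorem. This proves (i). For (ii), let $\beta$ have residue $1$ at a pole in the subset, residue $-1$ at a pole outside it, and no other poles. The resulting vector is tangent to $\cH^1_g(\m)$. Hence the residue sum has non-zero differential on $\cH^1_g(\m)$ wherever it vanishes.
\end{proof}

\subsection{Multiplicities}

We now assume that some $m_i$ is negative.

\begin{pro}\label{pro:star}
The stack $\cR$ has pure dimension $d-g$. At the general point of each component, $\Gamma$ is a simple star graph, and the slope $I(e)$ at the outlying end of every edge is positive. For such $\Gamma$ and $I$, the scheme $Z_I$ is smooth of pure dimension $d-g$.
\end{pro}

\begin{proof}
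Every component of $\cR$ has dimension at least $d-g$. By Lemma \ref{lem:glue}, it suffices to bound $\dim Z_I$. At a point of $Z_I$, each normalized component carries a differential with orders $I_h-1$. Let $r$ be the number of vertices where this differential is holomorphic, so that $r\leq|V|-1$. By Lemma \ref{lem:smooth}(i),
$$\dim Z_I\leq d-|E|-\sum_vg_v+r=d-g-(|V|-1-r)\leq d-g.$$
Suppose $\dim Z_I=d-g$. Then a single vertex $v_0$ carries all the poles. Every edge has a half with $I_h\leq0$, which is a pole, so every edge meets $v_0$. A loop at $v_0$ would have slope zero, and the residues at its two branches would sum to zero. Since a marking provides a third pole, Lemma \ref{lem:smooth}(ii) would make the first inequality strict. So $\Gamma$ is a simple star graph and all $I(e)$ are positive.

Conversely, any flow on a simple star graph with all $I(e)>0$ is a twist. The scheme $Z_I$ is then \'etale over $\prod_v\cH^1_{g_v}(\m_v)$, which is smooth of dimension $d-g$.
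\end{proof}

\begin{pro}\label{pro:mult}
Let $\Gamma$ and $I$ be as in Proposition \ref{pro:star}. The components of $\cR$ with general point in $U_\Gamma\times O_I$ contribute $\prod_eI(e)\cdot[Z_I]$ to the push-forward of $[\cR]$.
\end{pro}

\begin{proof}
Let $C_j$ be the component of the vertex $v_j$. For $j\geq 1$, let $E_j$ be the set of edges at $v_j$.

\emph{The toric chart.} The cone $\sigma_I$ is a product of $r$ rays. Let $G_j$ be the group generated by the $\ell_e$ for $e\in E_j$, subject to all $I(e)\ell_e$ being equal to one element $\lambda_j$. Let $T_j$ be its torsion subgroup, and $\kappa_j>0$ the image of $\lambda_j$ in $G_j/T_j\simeq\ZZ$. The toric variety of $\sigma_I$ is $\bA^r\times O_I$, with coordinates $u_j$ on $\bA^r$, and $t_e^{I(e)}$ is a unit times
$$s_j=u_j^{\kappa_j}\qquad(e\in E_j).$$
In particular, $\cB$ is smooth along $U_\Gamma\times O_I=\{u_1=\dotsb=u_r=0\}$. The group $\ker\chi$ is dual to $\bigoplus_jT_j$. Since $G_j/\lambda_j=\bigoplus_{e\in E_j}\ZZ/I(e)$ has order $\kappa_j|T_j|$, we get
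\begin{equation}\label{count}
|\ker\chi|\cdot\prod_j\kappa_j=\prod_eI(e).
\end{equation}

\emph{The residue theorem.} Let $b\in\cR\cap(U_\Gamma\times O_I)$ lie over a general point of a component of $Z_I$. Adding a constant to $\alpha$ changes $N_\alpha$ by a bundle from the base, so we may assume $\alpha(v_0)=0$. Then $\alpha(v_j)$ is the class of $s_j^{-1}$. Choose $\Delta$ and $\eta$ as in Lemma \ref{lem:eq}. Away from $\Delta$ and the special points, $\eta$ is a holomorphic family of differentials near $C_0$, and $s_j\eta$ is one near $C_j$. For $\delta\in C_j$, we may thus take $f_\delta=\Res_\delta(s_j\eta)$.

Write the node $e$ as $x_ey_e=t_e$, with $y_e$ the coordinate on $C_0$, and fix a small radius $\varrho$. The function
$$h_j=\frac1{2\pi i}\sum_{e\in E_j}\oint_{|y_e|=\varrho}\eta$$
is holomorphic near $b$. Its value at $b$ is the sum of the residues of $\eta|_{C_0}$ at the nodes in $E_j$. These form a non-empty proper subset of the poles, because some marking is a pole. So $h_j(b)\neq0$ by Lemma \ref{lem:smooth}(ii).

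On a nearby smooth curve, these circles bound the subsurface that degenerates to $C_j$. Its markings have $m_i\geq0$, so the only poles of $\eta$ on it belong to $\Delta$. The residue theorem, multiplied by $s_j$, gives
\begin{equation}\label{key}
\sum_{\delta\in\Delta\cap C_j}f_\delta=s_jh_j.
\end{equation}
Smooth curves are dense in the manifold $\cB$ near $b$, so \eqref{key} holds in a whole neighbourhood of $b$.

\emph{The local ring.} By \eqref{key}, each $C_j$ contains a point of $\Delta$, and we may replace its equation $f_\delta$ by $s_j$. Let $f'_1,\dotsc,f'_{g-r}$ be the remaining equations. The ideal of $\cR$ at $b$ is then
$$(u_1^{\kappa_1},\dotsc,u_r^{\kappa_r},f'_1,\dotsc,f'_{g-r}).$$
So the $g$ functions $u_j,f'_i$ cut out $\cR\cap(U_\Gamma\times O_I)$. By Lemma \ref{lem:glue}, this scheme is \'etale of degree $|\ker\chi|$ over $Z_I$, hence smooth of codimension $g$ in $\cB$. The $u_j,f'_i$ are therefore part of a system of coordinates, and $\cR$ has multiplicity $\prod_j\kappa_j$. We conclude by \eqref{count}.
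\end{proof}

\begin{thm}\label{thm:main}
In the strictly meromorphic case, $\cD^*_\pr$ has pure dimension $2g-3+n$, and we have equalities of cycles
$$[\cD^*_\pr]^\vir=L\,[\cF],\qquad\rho_*[\cD^*_\pr]^\vir=[\cR],\qquad\st_*[\cD^*_\pr]^\vir=H_g(\m).$$
\end{thm}

\begin{proof}
The components of $\cD^*_\pr$ have dimension at least $d-g$, and they map to $\cR$ with finite fibres. So they have dimension exactly $d-g$, by Proposition \ref{pro:star}. As $(\cA^*_\pr)_\red$ and $\cB$ are Cohen--Macaulay, the first two equalities follow from Lemma \ref{lem:rubber} and \eqref{push}.

By Propositions \ref{pro:star} and \ref{pro:mult}, the push-forward of $[\cR]$ to $\Mbar$ is a sum over simple star graphs $\Gamma$. The term of $\Gamma$ is the closure of a cycle on the open stratum of $\Gamma$, which is given on each $U_\Gamma$ by $\sum_I\prod_eI(e)\,[Z_I]$. The term of $\Gamma$ in \eqref{H} has the same description, because $\xi_\Gamma$ is an $\Aut\Gamma$-torsor over the open stratum and $\Aut\Gamma$ permutes the twists.
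\end{proof}

In particular, \cite[Conjecture A]{FP} says that $\st_*[\cD^*_\pr]^\vir$ is given by Pixton's formula. That conjecture has since been proved \cite{HS,BHPSS}.

\begin{rem}\label{rem:sharp}
The fundamental class of $\cR$ always pushes forward to $H_g(\m)$. This can fail for $\cF$, for its reduction, and for $\cD^*_\pr$.

For $g=0$ and $\m=(-3,0,1)$, the class $H_g(\m)$ is that of a point. Here $L=2$, and $\cF=B\mu_2$ is reduced of degree $1/2$.

For $g=4$ and $\m=(-2,8)$, we have $L=1$. Take the star graph with a rational central vertex and two outlying vertices of genus $2$, each attached by one edge with $I(e)=3$. Transversally to $Z_I$, the ring of $\cR$ is $\CC[t_1,t_2]/(t_1^3,t_2^3)$, of length $9$. The principal cone is $0\leq3\ell_j\leq a$, and its ring is $\bigoplus_{p\geq0}(t_1,t_2)^{3p}y^p$. The substack $\cA^*_\pr$ is defined by $t_1^3y$ and $t_2^3y$. The monomials $t_1^2t_2y$, $t_1t_2^2y$ and $t_1^2t_2^2y$ survive in $\cD^*_\pr$, which therefore has multiplicity $12$, whereas its virtual multiplicity is $9$.
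\end{rem}

\end{document}
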